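\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title{Asymptotic completeness on scattering manifolds\\ without radial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

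\begin{document}
\maketitle

\begin{abstract}
We study the two-space wave operators of Ito and Nakamura on an asymptotically conic manifold, for coefficients that are smooth in the angular variable but only measurable in the radial variable $r$. The potential and the radial coefficient are of short range. We prove that the wave operators exist and are complete if the other coefficients converge at the rate $O(r^{-2/3})$. This is one case of a theorem that also contains the completeness theorem of Ito and Nakamura. The exponent $2/3$ is optimal: a spiral perturbation of size $O(r^{-2/3}\log r)$ opens an additional scattering channel.
\end{abstract}

\section{Introduction}

This paper concerns the time-dependent scattering theory of Ito and Nakamura \cite{IN} on asymptotically conic manifolds, the {\it scattering manifolds} of Melrose \cite{Me}. In that theory the angular coefficients may approach their limits at any power rate, provided each radial derivative gains a factor $1/r$. We determine the rate needed for completeness when radial derivatives are not controlled.

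Let $M=M_c\cup M_\infty$ be a smooth manifold of dimension $n\ge2$. Here $M_c$ is relatively compact, $M_\infty\cong\re_+\times\pa M\ni(r,\theta)$ with a closed manifold $\pa M$, and $M_c\cap M_\infty\subset\{r<1\}$. On $\pa M$ we fix a smooth positive density $H\,d\theta$ and a smooth positive $(2,0)$-tensor $h$. On $M$ we fix a smooth positive density $G\,dx$ equal to $r^{n-1}H\,dr\,d\theta$ for $r>1$. We put
\[
\HH=L^2(M,G\,dx),\qquad \HH_b=L^2(\pa M,H\,d\theta).
\]
Let $a$ be a real symmetric measurable $(2,0)$-tensor on $M$, uniformly comparable with a smooth positive tensor that equals $\pa_r^2+r^{-2}h$ for $r>1$. Let $V$ be a bounded real function, and $\mathbf A$ a bounded real one-form vanishing for $r>1$. We denote by $P$ the self-adjoint operator defined by the form
\[
\int_M\Bigl(\tfrac12|d\psi-i\mathbf A\psi|_a^2+V|\psi|^2\Bigr)G\,dx,\qquad \psi\in H^1(M).
\]
For $r>1$ we write it as
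\[
P=-\frac12G^{-1}(\pa_r,\pa_\theta/r)\,G
\begin{pmatrix}a_1&a_2\\ {}^ta_2&a_3\end{pmatrix}
\begin{pmatrix}\pa_r\\ \pa_\theta/r\end{pmatrix}+V,
\]
and we set $b=a_3-a_1^{-1}\,{}^ta_2a_2-h$. For a function or tensor $y$, the notation $y=O_\theta(\rho(r))$ means that $\norm{y(r,\cdot)}_{C^m(\pa M)}\le C_m\rho(r)$ for every $m$ and a.e.\ $r>1$. It involves no derivative in $r$.

\begin{ass}
There are $\mu\in(0,2/3]$ and a nonincreasing integrable function $\eta:[1,\infty)\to\re_+$ such that
\[
a_1-1=O_\theta(\eta),\qquad V=O_\theta(\eta),\qquad a_2=O_\theta(r^{-\mu}).
\]
Moreover $b=b_1+b_2$ with real symmetric tensors $b_1,b_2$, where $b_1$ is locally Lipschitz in $r$ and
\[
b_1=O_\theta(r^{-\mu}),\qquad \pa_rb_1=O_\theta(r^{-1-\mu}),\qquad b_2=O_\theta(r^{-1+\mu/2}).
\]
\end{ass}

The hypothesis of \cite[Theorem~2]{IN} implies Assumption~A with $b_2=0$. At the other extreme, $\mu=2/3$ and $b_1=0$ allow arbitrary $a_2,\,a_3-h=O_\theta(r^{-2/3})$.

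The reference system is that of \cite{IN}:
\[
\HH_f=L^2(\re;\HH_b),\qquad P_f=-\tfrac12\pa_r^2,\qquad J\varphi=r^{-(n-1)/2}j(r)\varphi .
\]
Here $j$ is smooth, $j=0$ for $r\le3/2$ and $j=1$ for $r\ge2$; the limits below do not depend on this choice. Let $\mathcal F\varphi=\hat\varphi$ be the unitary Fourier transform in $r$, and let $\HH_f^\pm$ consist of those $\varphi$ for which $\hat\varphi$ is supported in $\pm[0,\infty)$.

\begin{thm}\label{main}
Suppose Assumption~A. \newline
(1) The wave operators $W_\pm=\slim_{t\to\pm\infty}e^{itP}Je^{-itP_f}$ exist. They vanish on $\HH_f^\mp$ and are isometric on $\HH_f^\pm$. \newline
(2) They are complete: $\Ran W_\pm=\HH_{ac}(P)$.
\end{thm}

In particular, $W_+^*W_-:\HH_f^-\to\HH_f^+$ is unitary. Part (1) is proved in Section~2, and part (2) in Section~3. One additional logarithm destroys the completeness, as we show in Section~4.

\begin{thm}\label{counter}
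For every $n\ge2$ there are $M$ and an operator $P$ with smooth coefficients such that $a_1=1$, $a_2=0$, $V=0$,
\[
a_3-h=O_\theta(r^{-2/3}\log r),\qquad \pa_ra_3=O_\theta(r^{-1}),
\]
and $W_\pm$ exist but are not complete. In fact, $\HH_{ac}(P)\ominus\Ran W_\pm$ contains a reducing subspace on which $P$ has spectrum $[0,\infty)$.
\end{thm}

Together these theorems settle the whole range of power rates.

\begin{cor}
Let $\mu>0$ and $-\infty\le\mu'<\infty$. Consider all $M$ of dimension $n$ and all $P$ such that $a_1$ and $V$ are as in Assumption~A and
\[
a_2,\ a_3-h=O_\theta(r^{-\mu}),\qquad \pa_ra_2,\ \pa_ra_3=O_\theta(r^{-\mu'}),
\]
the last condition being omitted if $\mu'=-\infty$. The wave operators exist and are complete for every such $P$ if and only if $\mu\ge2/3$ or $\mu'>1$.
\end{cor}

\begin{proof}
If $\mu\ge2/3$, apply Theorem~\ref{main} with exponent $2/3$ and $b_1=0$. If $\mu'>1$, apply it with exponent $\min(\mu,\mu'-1,2/3)$ and $b_1=a_3-{}^ta_2a_2-h$, so that $b_2=O_\theta(\eta)=O_\theta(r^{-1})$. In all other cases the class contains the operator of Theorem~\ref{counter}.
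\end{proof}

We make no claim about the singular spectrum of $P$. We also do not know whether the exponent $1-\mu/2$ for $b_2$ is optimal when $\mu<2/3$.

\medskip
The theory of \cite{IN} has been extended in several directions. Itozaki treated polynomially growing ends \cite{It1}, and the existence of modified wave operators \cite{It2}. Ito and Skibsted \cite{IS1,IS2,IS3} replaced the asymptotic model by a lower bound on the second fundamental form of the level sets of $r$, and they included long-range potentials and hyperbolic ends. These theories control the radial derivative of the angular metric, at least from one side, because it enters the commutator with the generator of dilations. Already $a_3=(1+r^{-2/3}\phi(\theta)\sin r)h$ with $\phi\not\equiv0$ violates this convexity. Trace class methods \cite{Ya4,HPW,GT} need no convexity, but they require the perturbation to be integrable over $M$. On a cone this corresponds to the rate $r^{-n-\e}$.

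Slowly decaying nonsmooth potentials are well understood in one dimension; see Deift and Killip \cite{DK} and Christ and Kiselev \cite{CK}. In higher dimensions, Perelman \cite{Pe} proved that the absolutely continuous spectrum persists for such potentials under a bound on the angular gradient (see also the survey \cite{De}). Completeness requires in addition that there be no other absolutely continuous channel. Yafaev \cite{Ya1} showed that slowly decaying potentials can create such channels. To our knowledge, the threshold $2/3$ for completeness is new.

The exponent has a simple origin. A wave of angular frequency $N$ turns around at $r\asymp N$, in an Airy layer of thickness $N^{1/3}$. Across this layer the centrifugal potential varies by about $N^{-2/3}$, and a larger perturbation can hold the wave there.

For Theorem~\ref{main} we use no Mourre estimate. We show directly that no flux escapes to infinite angular frequency. The flux through a narrow band of frequencies is controlled by the radiation that the band emits to $r=\infty$, and some bands emit very little. We use Kato's functional \cite{Ka} and its exponentially weighted form (cf.\ \cite{CV}). The rough term is removed by a corrector in the spirit of Harris and Lutz \cite{HL}, which we estimate by averaging over the energy, as is done in the one-dimensional theory. The example of Theorem~\ref{counter} follows Yafaev's method of approximate solutions \cite{Ya1,Ya2}, with a Gaussian beam (cf.\ \cite{Ra}) running along a spiral.

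\medskip
Inner products are antilinear in the first variable, $\jap{x}=(1+x^2)^{1/2}$, and $E_P(\cdot)$ is the spectral measure of $P$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. In Sections~2 and 3 a prime on a function denotes $\pa_r$.

\section{Wave operators and outgoing solutions}

We suppose Assumption~A in this section and the next. Enlarging $\eta$, we may assume $\eta\ge r^{-1-\mu}$. Monotonicity and integrability give $\eta\lesssim1/r$. Since $\mu\le2/3$, we have $b=O_\theta(r^{-\mu})$.

For a symmetric tensor $y$ on $\pa M$ let $B(y)=-H^{-1}\pa_\theta\cdot Hy\,\pa_\theta$. We put
\[
\Lambda=B(h)^{1/2},\quad U_1=r^{-2}B(h+b_1),\quad U_2=r^{-2}B(b_2),\quad U=U_1+U_2 .
\]
Let $\beta=(n-1)/(2r)$ and $X_0=(ra_1)^{-1}a_2\cdot\pa_\theta$. With $\psi\in H^1_{loc}(M)$ we associate the $\HH_b$-valued functions
\[
u=r^{(n-1)/2}\psi,\qquad w=a_1(u'-\beta u+X_0u)+\beta u,\qquad r>1 .
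\]
After completing the square, the form of $P$ on $r>1$ is the integral in $r$ of
\[
\tfrac12\norm{a_1^{1/2}(u'-\beta u+X_0u)}^2+\tfrac12\jap{u,Uu}+\jap{u,Vu}.
\]
Hence the weak equation $(P-z)\psi=f$ gives, with $\tilde f=r^{(n-1)/2}f$,
\begin{equation}\label{sys}
\begin{aligned}
u'&=w-Xu+\alpha_1w+\alpha_2u,\\
w'&=-Xw+(U-2z)u+\alpha_3u-\alpha_2w-2\tilde f .
\end{aligned}
\end{equation}
Here $X=\frac12(X_0-X_0^*)$ is skew-symmetric and of first order, with coefficients $O_\theta(r^{-1-\mu})$. The operator $\alpha_0=\frac12(X_0+X_0^*)$ is a multiplication, and
\[
\alpha_1=a_1^{-1}-1,\quad \alpha_2=-\alpha_0-\alpha_1\beta,\quad
\alpha_3=2V+\beta^2+\beta'-2\alpha_0\beta-\alpha_1\beta^2
\]
are real functions of size $O_\theta(\eta)$. No coefficient of $P$ has been differentiated in $r$.

Fix $m_0$ such that $\jap\Lambda^{1-m_0}$ is Hilbert--Schmidt, and write
\[
\norm{x}_-=\norm{\jap\Lambda^{-m_0}x},\qquad g(r)=\norm{u(r)}_-+\norm{w(r)}_- .
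\]
For a normalized eigenfunction $\phi$ of $\Lambda$ let $u_\phi=\jap{\phi,u}$, and similarly for $w$ and $\tilde f$. We pair \eqref{sys} with $\phi$ and move all angular derivatives onto $\phi$. This gives
\[
(ju_\phi)'=jw_\phi+A_1,\qquad (jw_\phi)'=-2zju_\phi-2j\tilde f_\phi+A_2,
\]
where $A_1,A_2$ are linear in $(u,w)$ and vanish for $r\le1$. Therefore
\begin{equation}\label{mode}
(P_f-z)ju_\phi=j\tilde f_\phi-\tfrac12(A_1'+A_2),\qquad |A_1|+|A_2|\le C_\phi\,\eta g .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} (1)]
Let $\varphi=\varphi_0\otimes\phi$ with $\hat\varphi_0\in C_0^\infty(\re\setminus0)$, and let $\varphi_t=e^{it\pa_r^2/2}\varphi_0$. For $\psi\in\mathcal D(P)$, \eqref{mode} with $z=0$ gives
\[
|\jap{J(\varphi_t\otimes\phi),P\psi}-\jap{JP_f(\varphi_t\otimes\phi),\psi}|
\lesssim\norm{\psi}_{H^1}\norm{\eta(|\varphi_t|+|\varphi_t'|)}_{L^2(1,\infty)} .
\]
By nonstationary phase, $\varphi_t$ and $\varphi_t'$ are $O(|t|^{-\infty})$ in $L^2$ on the set where $r/t$ lies outside a fixed neighborhood of $\supp\hat\varphi_0$. The last norm is therefore $O(\eta(c_0|t|)+|t|^{-2})$ for some $c_0>0$, and it is integrable at $t=\pm\infty$.

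By Cook's argument, $E_P(I)e^{itP}Je^{-itP_f}\varphi$ converges for every bounded interval $I$. The factor $E_P(I)$ can be removed because $Je^{-itP_f}\varphi$ is bounded in $H^1(M)$. The localization of $\varphi_t$ also shows that $\norm{W_\pm\varphi}$ is the norm of the component of $\varphi$ in $\HH_f^\pm$. The same holds for linear combinations of such $\varphi$, which are dense.
\end{proof}

This proof does not use the splitting of $b$, only $b=O_\theta(1)$. As usual, the intertwining property gives $\Ran W_\pm\subset\HH_{ac}(P)$.

We now fix $f\in C_0^\infty(M)$, and $R_0>2$ such that $f=0$ for $r\ge R_0$. For $E=k^2/2$ with $k>0$ we put
\[
c=c(E)=i\sqrt{2\pi}\,k^{-1}(\mathcal FW_+^*f)(k)\in\HH_b .
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
\norm{W_+^*f}^2=\frac1{2\pi}\int_0^\infty k\norm{c(E)}^2\,dE .
\end{equation}

\begin{prop}\label{out}
For a.e.\ $E>0$ the limit $\psi=(P-E-i0)^{-1}f$ exists in $H^1_{loc}(M)$, and the associated $u,w,g$ have the following properties. \newline
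(a) $\int_1^\infty\eta g^2\,dr<\infty$. \newline
(b) On $r>R_0$, the functions $u$ and $w$ are locally absolutely continuous with values in every $H^m(\pa M)$, and $\Im\jap{u(r),w(r)}=2\Im\jap{f,\psi}$. \newline
(c) For each eigenfunction $\phi$ of $\Lambda$, as $r\to\infty$,
\[
u_\phi=e^{ikr}\jap{\phi,c}+o(1),\qquad w_\phi=ike^{ikr}\jap{\phi,c}+o(1).
\]
\end{prop}

\begin{proof}
We use the theorem of Birman and Entina (see \cite[Section~6.1]{Ya3}): if $T$ is Hilbert--Schmidt, then $T(P-E-i\Gamma)^{-1}f$ converges in norm as $\Gamma\downarrow0$ for a.e.\ $E$. Splitting $f$ by $E_P(I)$, we see that it suffices for $T$ to be $P$-bounded with $TE_P(I)$ Hilbert--Schmidt for all bounded $I$. We take
\[
T\psi=\bigl(\kappa\psi,\ \eta^{1/2}\jap\Lambda^{-m_0}u,\ \eta^{1/2}\jap\Lambda^{-m_0}w\bigr),
\]
with a bounded continuous positive function $\kappa\in\HH$.

The first component has the required property because $e^{-P}$ maps $\HH$ into $L^\infty(M)$, by the Nash and diamagnetic inequalities (see \cite[Section~2.4]{Da}). For $\psi\in\mathcal D(P)$, the functions $u$, $u'$, $r^{-1}\Lambda u$ and $w$ lie in $L^2((1,\infty);\HH_b)$, and so does $\jap\Lambda^{-1}w'$ by \eqref{sys}. Hence
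\[
\sup_{r>1}\bigl(\norm{u(r)}+\norm{\jap\Lambda^{-1}w(r)}\bigr)\lesssim\norm\psi+\norm{P\psi}.
\]
The other two components are then Hilbert--Schmidt on $\Ran E_P(I)$, by the choice of $m_0$ and since $\eta\in L^1$.

Thus $\psi_z=(P-z)^{-1}f$, $z=E+i\Gamma$, converges in $L^2_{loc}$ for a.e.\ $E$, and hence in $H^1_{loc}$ by Caccioppoli's inequality. Property (a) follows. Moreover, the functions $A_1,A_2$ associated with $\psi_z$ converge in $L^1(\re)$.

The coefficients are smooth in $\theta$, uniformly in $r$. The method of difference quotients, applied in the angular directions only, gives $\Lambda^mu,\Lambda^mu'\in L^2_{loc}$ on $r>R_0$ for all $m$. With \eqref{sys} this proves the regularity in (b). For the identity in (b), test $(P-E)\psi=f$ against $\psi$ times a radial cutoff equal to one for $r\le R_0$, and take imaginary parts.

To prove (c), let $F_z$ be the right-hand side of the equation in \eqref{mode} for $\psi_z$. Then $\hat F_z$ converges locally uniformly to a continuous function $\hat F_E$. The resolvent of $P_f$ is the convolution with $\mathcal G_z=i(2z)^{-1/2}e^{i\sqrt{2z}|r|}$. With $A_3=j\tilde f_\phi-\frac12A_2$ we obtain
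\[
ju_\phi=\mathcal G_z*A_3-\tfrac12\mathcal G_z'*A_1,\qquad jw_\phi=\mathcal G_z'*A_3+z\,\mathcal G_z*A_1 .
\]
These formulas persist at $z=E$. They give (c) with $i\sqrt{2\pi}k^{-1}\hat F_E(k)$ in place of $\jap{\phi,c}$.

It remains to identify these two numbers. For $\varphi=\varphi_0\otimes\phi$ with $\hat\varphi_0\in C_0^\infty(\re_+)$, the Abel limit and Parseval's identity give $\jap{W_+\varphi,f}=\lim_{\Gamma\downarrow0}\int I_\Gamma(E)\,dE$, where
\[
I_\Gamma(E)=\frac\Gamma\pi\jap{(P_f-z)^{-1}\varphi,J^*\psi_z}
=\frac\Gamma\pi\int\frac{\overline{\hat\varphi_0(\rho)}\,\hat F_z(\rho)}{|\rho^2/2-z|^2}\,d\rho .
\]
For a.e.\ $E>0$ this tends to $k^{-1}\overline{\hat\varphi_0(k)}\hat F_E(k)$. For a Borel set $\Delta$, the Schwarz inequality gives
\[
\int_\Delta|I_\Gamma|\,dE\lesssim\Bigl(\frac\Gamma\pi\int_\Delta\norm{(P_f-z)^{-1}\varphi}^2dE\Bigr)^{1/2}.
\]
The spectral density of $\varphi$ is bounded and compactly supported in $\re_+$, so Vitali's theorem allows us to pass to the limit under the integral. Hence $\hat F_E(k)=\jap{\phi,(\mathcal FW_+^*f)(k)}$ for a.e.\ $E$.
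\end{proof}

\section{The asymptotic completeness}

The convergence in Proposition~\ref{out} (c) is only mode by mode. The following proposition says that no flux is lost in it.

\begin{prop}\label{flux}
For a.e.\ $E>0$ we have $2\Im\jap{f,\psi}=k\norm{c}^2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} (2)]
Since $P-V\ge0$ and $V\to0$ at infinity, the negative spectrum of $P$ is discrete. The squared norm of the absolutely continuous part of $f$ is therefore $\pi^{-1}\int_0^\infty\Im\jap{f,\psi}\,dE$. By Proposition~\ref{flux} and \eqref{planch}, this equals $\norm{W_+^*f}^2$. Since $W_+$ is a partial isometry into $\HH_{ac}(P)$ and the functions $f$ are dense, $\Ran W_+=\HH_{ac}(P)$. Complex conjugation, which replaces $\mathbf A$ by $-\mathbf A$, gives the result for $W_-$.
\end{proof}

We prove Proposition~\ref{flux} for a.e.\ $E$ in a fixed compact interval $I\subset\re_+$. For a large integer $N$ we set
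\[
K=(\log N)^{1/4},\quad L=KN^{1-\mu},\quad \e=K^2N^{-\mu},\quad \ell=N\e,\quad
\lambda=\frac{(m_0+12)\log N}{L}.
\]
Since $\mu\le2/3$,
\begin{equation}\label{par}
L/N=\e/K,\qquad \lambda N^{1-\mu}\asymp K^3,\qquad \ell^3/N=N^2\e^3\ge K^6 .
\end{equation}
Constants may depend on $E$ and $f$, but not on $N$. We write $A\preceq B$ if $A\le e^{CK^3}B$. Note that $e^{CK^3}=N^{o(1)}$.

Let $\Pi_\nu$ be the spectral projection of $\Lambda$ for $[\nu,\nu+1)$, $\nu=0,1,\dots$. We define a weight $\omega=\sum\omega_\nu\Pi_\nu$ and a cutoff $\chi=\sum\chi_\nu\Pi_\nu$ by
\[
\omega_\nu=\begin{cases}e^{-\lambda|\nu-N|},&|\nu-N|\le L,\\ 0,&|\nu-N|>L,\end{cases}
\qquad
\chi_\nu=\begin{cases}1,&\nu\le N,\\ (1-\lambda(\nu-N))_+,&\nu>N.\end{cases}
\]
Both have finite rank and commute with $\Lambda$. The next lemma is proved in Appendix~A.

\begin{lem}\label{comm}
Let $A$ be a differential operator of order $d\le2$ on $\pa M$. Then
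\begin{align*}
\norm{[A,\omega]x}&\lesssim\lambda N^d\norm{\omega x}+N^{-10}\norm x_-,\\
|\jap{\tilde x,[A,\chi]x}|&\lesssim\lambda N^d\norm{\omega\tilde x}\norm{\omega x}+N^{-10}\norm{\tilde x}_-\norm x_- .
\end{align*}
The constants are bounded by a multiple of a fixed $C^m$ norm of the coefficients of $A$.
\end{lem}

The squared radial momentum at frequency $N$ is $q(r)=k^2-N^2/r^2$. It vanishes at the turning point $r_0=N/k$, and we put $r_+=r_0+\ell$. We have $|q|\asymp N^2/r^2$ for $r\le r_0/2$, $|q|\asymp|r-r_0|/N$ for $r_0/2\le r\le2r_0$, and $q\asymp1$ for $r\ge2r_0$. In particular, $|q|\gtrsim\e$ when $|r-r_0|\ge\ell$.

We now construct the corrector for $b_2$. Let $\mathcal K$ be a Sobolev space of complex symmetric tensors on $\pa M$, of order so high that $\mathcal K\subset C^1$. We write $|\cdot|$ for its norm. Let $k_1$ be the largest value of $k$ on $I$, and put
\[
\tilde b=N^2r^{-2}b_2\ \text{ for }r\ge N/k_1,\qquad \tilde b=0\ \text{ otherwise}.
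\]
Let $P_N=-\frac14\pa_r^2+N^2/r^2$ be the Friedrichs realization on $L^2(\re_+;\mathcal K)$. We define
\[
\mathcal R=(P_N-k^2-i\e)^{-1},\qquad y=\mathcal R\tilde b,
\]
so that
\begin{equation}\label{yeq}
y''+4qy=-4\tilde b-4i\e y .
\end{equation}
The factor $\frac14$ is chosen because quadratic expressions in $(u,w)$ oscillate at twice the frequency of $u$. Finally we put
\[
\MM^2=N^{\mu-1}/\e,\qquad \Theta=|y|^2+|y'|^2/(4q)\quad(r\ge r_+).
\]

\begin{lem}\label{good}
For a.e.\ $E\in I$ there is a sequence $N\to\infty$ along which
\[
\norm{\omega c}^2\lesssim KN^{-\mu},\qquad
\int_{r_+}^\infty\Bigl(\frac{r^2}{N^2}|y|^2+\Theta\Bigr)dr\lesssim\MM^2,\qquad
\sup_{r\ge r_+}\Theta\lesssim K^{-1}.
\]
\end{lem}

\begin{proof}
As $N$ runs through $[N_0,2N_0)$, each $\nu$ has $\omega_\nu\ne0$ for $O(L)$ values of $N$. By \eqref{planch}, every such range therefore contains an $N$ with $\int_I\norm{\omega c}^2dE\lesssim L/N$. Assumption~A gives $\norm{\tilde b}^2+\norm{r\tilde b/N}^2\lesssim N^{\mu-1}$. By the spectral theorem, $\int_I\norm{\mathcal Rx}^2dE\lesssim\e^{-1}\norm x^2$ for any fixed $x$. For the chosen $N$, the function
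\[
(N/L)\norm{\omega c}^2+\MM^{-2}\bigl(\norm{\mathcal R\tilde b}^2+\norm{\mathcal R(r\tilde b/N)}^2\bigr)
\]
thus has a bounded integral over $I$. By Fatou's lemma it is, for a.e.\ $E$, bounded along a subsequence. We take this subsequence. The first estimate follows, and $\norm y\lesssim\MM$.

Pairing \eqref{yeq} with $\varrho y$, where $\varrho$ is real, gives
\[
\tfrac14\int\varrho|y'|^2=\int\bigl(q\varrho+\tfrac18\varrho''\bigr)|y|^2+\Re\int\varrho\jap{y,\tilde b}.
\]
With $\varrho=1$ we get $\norm{y'}\lesssim\MM$. Commuting $r$ with $\mathcal R$ gives $ry=\mathcal R(r\tilde b-\frac12y')$. Since $\norm{\mathcal R}\le\e^{-1}\le N$, it follows that $\norm{ry/N}\lesssim\MM$.

Next take $\varrho=(q^2+\e^2)^{-1/2}$. Then $|q\varrho|\le1$ and
\[
|\varrho''|\lesssim q'^2\varrho^3+|q''|\varrho^2\lesssim N^{-2}\e^{-3}\le1,\qquad
\norm{\varrho\tilde b}^2\lesssim N^{\mu-2}\cdot N/\e=\MM^2 .
\]
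Hence $\int\varrho|y'|^2\lesssim\MM^2$. As $\varrho\asymp1/q$ for $r\ge r_+$, the second estimate is proved.

For $r\ge r_+$ we have $|\tilde b|\lesssim N^{-\mu}=\e/K^2$ and $q'/q\lesssim(N\e)^{-1}\le\e^{1/2}$. By \eqref{yeq},
\[
|\Theta'|=\Bigl|\frac2q\Re\jap{y',\tilde b+i\e y}+\frac{q'}{4q^2}|y'|^2\Bigr|\lesssim\e^{1/2}(\Theta+K^{-4}).
\]
Comparing $\Theta(r)$ with its mean over $[r,r+\e^{-1/2}]$, we find $\Theta(r)\lesssim\e^{1/2}\MM^2+K^{-4}$. Finally, $\e^{1/2}\MM^2=K^{-1}N^{3\mu/2-1}\le K^{-1}$.
\end{proof}

From now on $E$ satisfies the conclusions of Proposition~\ref{out} and Lemma~\ref{good}, and $N$ is a large member of the sequence. We fix $R>R_0$ with $\eta(R)+R^{-\mu}$ sufficiently small, independently of $N$.

For $r\ge R$, the functions $v=\omega u$ and $p=\omega w$ satisfy
\begin{equation}\label{loc}
v'=p-Xv+\xi,\qquad p'=-Xp+(U-k^2)v+\zeta,
\end{equation}
where
\begin{align*}
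\xi&=\omega(\alpha_1w+\alpha_2u)+[X,\omega]u,\\
\zeta&=\omega(\alpha_3u-\alpha_2w)+[X,\omega]w-r^{-2}[B(b),\omega]u .
\end{align*}
Put $\sigma=\eta+\lambda Nr^{-1-\mu}$ and $\delta=N^{-10}\eta g$. Lemma~\ref{comm} gives
\begin{equation}\label{err}
\norm\xi\lesssim\eta\norm p+\sigma\norm v+\delta,\qquad
\norm\zeta\lesssim\sigma\norm p+\sigma(1+N/r)\norm v+\delta .
\end{equation}
By Proposition~\ref{out} (a), $\int\delta\lesssim N^{-10}$ and $\int\delta^2\lesssim N^{-20}$. For $r\ge r_0/2$ we have $\sigma\lesssim K^3/N$.

On $\Ran\omega$ we have $|\Lambda-N|\le L+1$. Hence, for $x\in\Ran\omega$,
\begin{equation}\label{win}
\begin{gathered}
\norm{Xx}\lesssim Nr^{-1-\mu}\norm x,\qquad \norm{U_2x}\lesssim N^2r^{-3+\mu/2}\norm x,\\
\norm{(U_1-N^2r^{-2})x}\lesssim(r^{-\mu}+\e/K)N^2r^{-2}\norm x .
\end{gathered}
\end{equation}
The last bound also holds with $U$ in place of $U_1$. The operator $[U_1,X]-U_1'-2r^{-3}\Lambda^2$ has order two and coefficients $O_\theta(r^{-3-\mu})$. Therefore
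\begin{equation}\label{pos}
\jap{v,([U_1,X]-U_1')v}\ge N^2r^{-3}\norm v^2\qquad\text{for }r\ge r_0/2 .
\end{equation}

For a constant $\tau\ge0$ we set
\[
p_\tau=p+\tau v,\qquad T_\tau=k^2+\tau^2-U_1,\qquad F_\tau=\norm{p_\tau}^2+\jap{v,T_\tau v}.
\]
From \eqref{loc} and the skew-symmetry of $X$ we obtain
\begin{equation}\label{kato}
\begin{aligned}
F_\tau'+2\tau F_\tau={}&4\tau\norm{p_\tau}^2+\jap{v,([U_1,X]-U_1')v}\\
&+2\Re\jap{p_\tau,U_2v+\zeta+\tau\xi}+2\Re\jap{T_\tau v,\xi}.
\end{aligned}
\end{equation}
We use this identity to estimate $\EE=\norm p^2+|q|\norm v^2$, starting at infinity and moving inward.

\begin{lem}\label{outer}
$\EE(r)\preceq N^{-\mu}$ uniformly for $r\ge r_+$.
\end{lem}

\begin{proof}
The operator $Y=N^{-2}B(\Re y)$ is symmetric. On $\Ran\omega$, the norms of $Y$ and $Y'$ are $O(|y|)$ and $O(|y'|)$. We set
\[
F^\sharp=\tfrac12\bigl(\Re\jap{p,Y'v}-\jap{p,Yp}+q\jap{v,Yv}\bigr).
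\]
Then $|F^\sharp|\lesssim\Theta^{1/2}\EE$, while $F_0=(1+O(K^{-1}))\EE$ by \eqref{win}. By Lemma~\ref{good}, $F_0+F^\sharp\asymp\EE$.

Note that $\norm v+\norm p\lesssim q^{-1/2}\EE^{1/2}$ and $\norm{T_0v}\lesssim\EE^{1/2}$. Hence \eqref{err}, \eqref{pos} and \eqref{kato} give
\begin{equation}\label{F0}
F_0'\ge2\Re\jap{p,U_2v}-C\sigma q^{-1/2}\EE-C\delta\EE^{1/2}.
\end{equation}
Write $v'=p+\xi_1$ and $p'=-qv+\zeta_1$. By \eqref{err} and \eqref{win},
\[
\norm{\xi_1}+\norm{\zeta_1}\lesssim(\e N/r+\sigma)q^{-1/2}\EE^{1/2}+\delta .
\]
When we differentiate $F^\sharp$, the terms $\jap{p,Y'p}$ and $q\jap{v,Y'v}$ cancel, and
\begin{align*}
(F^\sharp)'={}&\tfrac12\Re\jap{p,(Y''+4qY)v}+\tfrac12q'\jap{v,Yv}\\
&+O\bigl(\Theta^{1/2}\EE^{1/2}(\norm{\xi_1}+\norm{\zeta_1})\bigr).
\end{align*}
By \eqref{yeq}, $Y''+4qY=-4U_2+4\e N^{-2}B(\Im y)$. The term with $U_2$ cancels the first term of \eqref{F0}. Since $q'\lesssim N^{-1}\lesssim\e q^{1/2}$, we arrive at
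\[
(F_0+F^\sharp)'\ge-C\gamma\EE-C\delta\EE^{1/2},\qquad
\gamma=q^{-1/2}\Bigl(\sigma+\e|y|+\e\frac Nr\Theta^{1/2}\Bigr).
\]

Splitting the integral at $2r_0$, we get $\int_{r_+}^\infty\sigma q^{-1/2}\lesssim K^3$. Also $\int_{r_+}^\infty N^2r^{-2}q^{-1}\lesssim N\log N$. By the Schwarz inequality and Lemma~\ref{good}, the other two terms of $\gamma$ have integral at most
\[
C\e\MM(N\log N)^{1/2}=CK^3 .
\]
By Proposition~\ref{out} (c), $\EE(r)\to2k^2\norm{\omega c}^2$ as $r\to\infty$. Gronwall's inequality for $(F_0+F^\sharp)^{1/2}$, applied from infinity, now gives
\[
\EE^{1/2}\preceq\norm{\omega c}+N^{-10}\preceq N^{-\mu/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{inner}
There is $r_-\in[r_0-3\ell,r_0-2\ell]$ such that
\[
\int_{r_-}^{r_+}(\norm v^2+\norm p^2)\,dr\preceq N^{1-\mu},\qquad
\int_R^{r_-}\EE\,dr\preceq N^{1-2\mu}.
\]
\end{lem}

\begin{proof}
We begin with the classically forbidden region $R\le r\le r_0-\ell$. For $Z=\Re\jap{v,p}$, \eqref{loc} gives
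\[
Z'=\norm p^2+\jap{v,(U-k^2)v}+\Re\jap{\xi,p}+\Re\jap{v,\zeta}.
\]
By \eqref{win} and the choice of $R$, the second term is at least $\frac34|q|\norm v^2$. For $r\le r_0/2$ we have $\sigma\lesssim(N^{-1}+\lambda)N/r$, and for $r\ge r_0/2$ we have $\sigma=o(\e)$. Thus $\sigma^2+\sigma(1+N/r)=o(|q|)$ uniformly in the region, as $N\to\infty$. It follows from \eqref{err} that
\[
Z'\ge\tfrac12\EE-CN\delta^2 .
\]

Let $\kappa$ be a cutoff with $\kappa=1$ for $r\le r_0-2\ell$, $\kappa=0$ for $r\ge r_0-\ell$, and $|\kappa'|\lesssim1/\ell$. We multiply by $\kappa^2$ and integrate by parts. Proposition~\ref{out} (b) gives $Z(R)=O(N^{-\infty})$, and $2\kappa|\kappa'Z|\le\frac14\kappa^2\norm p^2+4\kappa'^2\norm v^2$. Hence
\begin{equation}\label{ell}
\int_R^{r_0-2\ell}\EE\,dr\lesssim\ell^{-2}\Sigma+N^{-19},\qquad
\Sigma=\int_{r_0-2\ell}^{r_0-\ell}\norm v^2dr .
\end{equation}
We can therefore choose $r_-\in[r_0-3\ell,r_0-2\ell]$ with $\EE(r_-)\lesssim\ell^{-3}\Sigma+N^{-19}$.

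On $[r_-,r_+]$ we use \eqref{kato} with $\tau=KN^{\mu-1}$. Then $\tau^2\le\e$ and $\tau\ell=K^3$. Also $\norm{T_\tau v}\lesssim\e\norm v$, so that $|F_\tau(r_\pm)|\lesssim\EE(r_\pm)$. By \eqref{win},
\[
2|\jap{p_\tau,U_2v}|\le CN^{\mu/2-1}\norm{p_\tau}\norm v\le\tau\norm{p_\tau}^2+\frac C{KN}\norm v^2 .
\]
By \eqref{err}, the terms of \eqref{kato} containing $\xi$ or $\zeta$ are at most a constant times
\[
\frac{K^3}N\bigl(\norm{p_\tau}^2+\norm{p_\tau}\norm v+\e\norm v^2\bigr)+\delta(\norm{p_\tau}+\norm v).
\]
Up to an error $CN\delta^2$, all these terms are absorbed by $4\tau\norm{p_\tau}^2$ and \eqref{pos}. Thus, for some $c_0>0$,
\[
F_\tau'+2\tau F_\tau\ge c_0N^{-1}(\norm v^2+\norm p^2)-CN\delta^2 .
\]
We multiply by $e^{2\tau(r-r_-)}$, which lies between $1$ and $e^{8K^3}$, and integrate:
\[
N^{-1}\int_{r_-}^{r_+}(\norm v^2+\norm p^2)\,dr\lesssim e^{8K^3}\bigl(\EE(r_+)+N^{-19}\bigr)+\ell^{-3}\Sigma .
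\]
By \eqref{par}, $\ell^{-3}\le K^{-6}N^{-1}$, so the last term is absorbed by the left-hand side. Lemma~\ref{outer} now gives the first estimate. The second follows from \eqref{ell}, because $\ell^{-2}N^{1-\mu}\le N^{\mu-1}\le N^{1-2\mu}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flux}]
Let $\Phi(r)=\Im\jap{\chi u,w}$. By \eqref{sys}, for $r\ge R$,
\[
\Phi'=\Im\Bigl(\tfrac12\jap{w,[\alpha_1,\chi]w}+\jap{u,[X+\alpha_2,\chi]w}-\tfrac12\jap{u,[r^{-2}B(b)+\alpha_3,\chi]u}\Bigr).
\]
Lemma~\ref{comm} gives $|\Phi'|\lesssim\lambda\mathcal J+N^{-10}\eta g^2$, where
\[
\mathcal J=\eta(\norm v^2+\norm p^2)+Nr^{-1-\mu}\norm v\norm p+N^2r^{-2-\mu}\norm v^2 .
\]
In the three regions we have
\[
\mathcal J\lesssim\begin{cases}
\EE,&R\le r\le r_-,\\
N^{-\mu}(\norm v^2+\norm p^2),&r_-\le r\le r_+,\\
(\eta+Nr^{-1-\mu})q^{-1}\EE,&r\ge r_+ .
\end{cases}
\]
Moreover $\int_{r_+}^\infty(\eta+Nr^{-1-\mu})q^{-1}\lesssim N^{1-\mu}\log N$. Lemmas~\ref{outer} and \ref{inner} therefore give $\int_R^\infty\mathcal J\preceq N^{1-2\mu}$. By \eqref{par} and Proposition~\ref{out} (a),
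\[
|\Phi(\infty)-\Phi(R)|\le e^{CK^3}N^{-\mu}.
\]
The right-hand side tends to zero as $N\to\infty$ along the sequence, and $\chi\to1$ strongly. By Proposition~\ref{out}, $\Phi(\infty)=k\jap{c,\chi c}\to k\norm c^2$ and $\Phi(R)\to2\Im\jap{f,\psi}$.
\end{proof}

\section{An additional scattering channel}

In this section we prove Theorem~\ref{counter}. The notation of Section~3 is no longer in force, and a prime now denotes $d/ds$.

Let $\pa M=(\re/2\pi\mathbb Z)\times Y$, where $Y$ is a closed manifold of dimension $n-2$ and volume one. We use the product metric and density, and take $M=\re^2\times Y$ and $\mathbf A=0$. Only the entry of $a_3$ belonging to the circle variable $\theta$ will be perturbed, and we call it $\tilde a(r,\theta)$. All functions are taken constant on $Y$. After conjugation by $r^{(n-1)/2}$, the operator acts for $r>1$ in $L^2(dr\,d\theta)$ as
\[
P=-\tfrac12\pa_r^2-\tfrac12r^{-2}\pa_\theta\,\tilde a\,\pa_\theta+\frac{(n-1)(n-3)}{8r^2}.
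\]

For $s\ge s_0$, with $s_0$ large, we put
\[
R=(s\log s)^{3/5},\quad \e=R',\quad d=R\e,\quad \Omega=R^{-1}\e^{-1/2},\quad
\vartheta=\int_{s_0}^s\frac{ds}R .
\]
Then
\[
\e\asymp R^{-2/3}\log R,\qquad \Omega^2d^2=\e,\qquad \Omega d^2\asymp(\log s)^{3/2}.
\]
We use coordinates $(s,x)$, $|x|<d(s)$, along a spiral:
\[
r=R(s)+x,\qquad \theta=\vartheta(s)\pmod{2\pi}.
\]
The derivative of $R$ with respect to $\vartheta$ is $d$, so consecutive turns are $(2\pi+o(1))d$ apart, and the coordinate map is injective. In these coordinates,
\[
\pa_r=\pa_x,\qquad \pa_\theta=RD,\qquad D=\pa_s-\e\pa_x,\qquad dr\,d\theta=R^{-1}dx\,ds .
\]

Choose $\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$, and let $m=1+\Omega^2x^2$. We define
\[
\tilde a=1+j(s-s_0)\chi(x/d)\bigl((1+x/R)^2m-1\bigr)
\]
in the coordinate strip, and $\tilde a=1$ elsewhere. With $\xi=x/d$, the last bracket equals $(1+\e\xi)^2(1+\e\xi^2)-1$. Also $\pa_r\xi=1/d$ and $\pa_\theta\xi=-1-(Rd'/d)\xi$, and each application of $R\pa_s$ to $R$, $\e$ or $d$ gains a factor $O(\e)$. Hence
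\[
|\pa_r^l\pa_\theta^\alpha(\tilde a-1)|\le C_{l\alpha}\,\e\,d^{-l}.
\]
Since $\e/d=1/R\asymp1/r$, the bounds of Theorem~\ref{counter} hold. For large $s_0$ the operator is uniformly elliptic. The wave operators exist by the proof of Theorem~\ref{main} (1).

For $|x|\le d/2$ and $s\ge s_0+2$ we have $r^{-2}\tilde a=R^{-2}m$. We pass to $L^2(dx\,ds)$ by multiplying by $R^{-1/2}$. Then $r^{-2}\pa_\theta\tilde a\pa_\theta$ becomes $(D-\frac{\e}{2R})m(D+\frac{\e}{2R})$, which differs from $DmD$ by a function of size $O(s^{-2})$. In this region, therefore,
\begin{equation}\label{tube}
P=-\tfrac12(\pa_x^2+DmD)+V_0,\qquad |V_0|\lesssim s^{-6/5}.
\end{equation}

\begin{lem}\label{beam}
For $\phi\in C_0^\infty(\re_+)$ and large $t$ there are functions $\Psi_\phi(t)\in C_0^\infty(M)$, linear in $\phi$ and supported in $r\lesssim(t\log t)^{3/5}$, such that, as $t\to\infty$: \newline
(a) $\norm{(i\pa_t-P)\Psi_\phi(t)}\lesssim t^{-6/5}(\log t)^C$; \newline
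(b) $\norm{\Psi_\phi(t)}\to\norm\phi_{L^2(\re_+)}$; \newline
(c) $\norm{\Psi_\phi(t+t_0)-\Psi_{\phi_0}(t)}\to0$ for each $t_0\in\re$, where $\phi_0(k)=e^{-it_0k^2/2}\phi(k)$.
\end{lem}

\begin{proof}
Put $k=s/t$ and $y=\Omega^{1/2}x$, and consider
\begin{equation}\label{ans}
t^{-1/2}\Omega^{1/4}\exp\Bigl(\frac{is^2}{2t}+ik\e x-\frac i2\int_{s_0}^s\Omega\Bigr)F(k,s,y).
\end{equation}
We regard $(k,s,y)$ as independent variables, with $k$ in a compact subset of $\re_+$. Let $\Sy(\alpha)$ be the class of finite sums of operators $c(k,s)y^p\pa_y^{q}$ whose coefficients satisfy
\[
|\pa_k^\nu\pa_s^lc|\le C_{\nu l}\,s^{-\alpha-l}(\log s)^{C_{\nu l}}\quad\text{for all }\nu,l .
\]
Thus $\e,\Omega\in\Sy(2/5)$, $x\in\Sy(-1/5)$ and $t^{-1}\in\Sy(1)$, and $m=1+\Omega y^2$.

Let $\mathcal D=\pa_s+t^{-1}\pa_k$. When applied to \eqref{ans}, the derivatives act on $F$ as follows:
\[
\pa_x\mapsto ik\e+\Omega^{1/2}\pa_y,\qquad D\mapsto ik+T+\mathcal D,\qquad
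i\pa_t\mapsto\frac{k^2}2+\frac{k\e x}t-\frac i{2t}-\frac{ik}t\pa_k .
\]
Here $T=-\frac i2\Omega-\e\Omega^{1/2}\pa_y+T_1$ is skew-symmetric on $L^2(dy)$, and
\[
T_1=-ik\e^2+\frac{\Omega'}{2\Omega}\bigl(y\pa_y+\tfrac12\bigr)+i(\e/t+k\e')x\in\Sy(4/5).
\]
Since $\mathcal Dk=1/t$, the operator $DmD$ acts as
\[
(ik+T)m(ik+T)+2ik\mathcal D+i/t+\mathcal Dm\mathcal D+\Sy(2/5)\mathcal D+\Sy(7/5).
\]
By \eqref{tube}, $i\pa_t-P$ then acts as
\begin{equation}\label{red}
ik\pa_s-\mathcal L+\tfrac12\mathcal Dm\mathcal D+\Sy(2/5)\mathcal D+\Sy(6/5)-V_0,
\end{equation}
where
\[
\mathcal L=-\tfrac12\bigl(k^2+(ik\e+\Omega^{1/2}\pa_y)^2+(ik+T)m(ik+T)\bigr).
\]
The operator $\mathcal L$ is symmetric on $L^2(dy)$. In its expansion the two terms $\pm2ik\e\Omega^{1/2}\pa_y$ cancel, and
\[
\mathcal L=\Omega\mathcal L_0+\mathcal B,\qquad \mathcal L_0=\tfrac12(-\pa_y^2+k^2y^2-k),
\]
with a symmetric $\mathcal B\in\Sy(4/5)$.

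The kernel of $\mathcal L_0$ is spanned by $h_0=(k/\pi)^{1/4}e^{-ky^2/2}$. The function $\beta=\jap{h_0,\mathcal Bh_0}\in\Sy(4/5)$ is real, and $(\beta-\mathcal B)h_0$ is a finite combination of Hermite functions orthogonal to $h_0$. Hence there is $h_1\in\Sy(2/5)h_0$ with $\Omega\mathcal L_0h_1=(\beta-\mathcal B)h_0$. We take
\[
F=\phi(k)e^{-i\gamma}(h_0+h_1),\qquad \gamma=k^{-1}\int_{s_0}^s\beta\,ds\in\Sy(-1/5).
\]
Then
\[
(ik\pa_s-\mathcal L)F=\phi e^{-i\gamma}(\beta-\mathcal B+ik\pa_s)h_1\in e^{-i\gamma}\Sy(6/5)h_0 .
\]
Since $\mathcal D\gamma\in\Sy(4/5)$, we also have $\mathcal DF\in e^{-i\gamma}\Sy(4/5)h_0$ and $\mathcal Dm\mathcal DF\in e^{-i\gamma}\Sy(8/5)h_0$. So \eqref{red}, applied to $F$, is $O(s^{-6/5}(\log s)^C)$ in $L^2(dy)$.

Let $\Psi_\phi(t)$ be \eqref{ans} multiplied by $\chi(2x/d)$, regarded as an element of $\HH$. Where this cutoff differs from one, $y^2\gtrsim(\log s)^{3/2}$, so the errors it causes are $O(s^{-\infty})$. On the support we have $s\asymp t$, and $t^{-1}\Omega^{1/2}dx\,ds=dy\,dk$. This proves (a), (b) and the support property.

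Replacing $t$ by $t+t_0$ changes $s^2/(2t)$ by $-t_0k^2/2+O(t^{-1})$. It changes $k$ by $O(t^{-1})$, and hence $\gamma$ by $o(1)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemma~\ref{beam} (a) and (b), the limit $\mathcal W\phi=\lim_{t\to\infty}e^{itP}\Psi_\phi(t)$ exists and extends to an isometry from $L^2(\re_+)$ into $\HH$. By (c),
\[
e^{-it_0P}\mathcal W=\mathcal We^{-it_0k^2/2},\qquad t_0\in\re .
\]
Thus $\Ran\mathcal W$ reduces $P$, and on this subspace $P$ is absolutely continuous with spectrum $[0,\infty)$.

For the dense set of $\varphi$ used in Section~2, $Je^{-itP_f}\varphi$ tends to zero in $L^2(r\le c_0t)$ for some $c_0>0$. Since $\Psi_\phi(t)$ is supported where $r=o(t)$,
\[
\jap{W_+\varphi,\mathcal W\phi}=\lim_{t\to\infty}\jap{Je^{-itP_f}\varphi,\Psi_\phi(t)}=0 .
\]
Hence $\Ran\mathcal W\perp\Ran W_+$. Complex conjugation gives the statement for $W_-$.
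\end{proof}

\appendix
\section{Commutators with angular cutoffs}

Here we prove Lemma~\ref{comm}. We first show that, for every $l\ge0$,
\begin{equation}\label{band}
\norm{\Pi_\nu A\Pi_{\nu'}}\le C_l\jap{\nu'}^d\jap{\nu-\nu'}^{-l}.
\end{equation}
For $|\nu-\nu'|\le1$ this is the elliptic estimate. Otherwise the spectra of $\Lambda^2$ on $\Ran\Pi_\nu$ and $\Ran\Pi_{\nu'}$ lie in disjoint intervals at a distance $\Delta\ge\frac12|\nu-\nu'|(\nu+\nu'+1)$. The equation $S_1Y-YS_2=Z$, with self-adjoint $S_1\ge s+\Delta$ and $S_2\le s$, is solved by $Y=\int_0^\infty e^{-tS_1}Ze^{tS_2}dt$. Hence
\[
\norm{\Pi_\nu A\Pi_{\nu'}}\le\Delta^{-1}\norm{\Pi_\nu[\Lambda^2,A]\Pi_{\nu'}} .
\]
We iterate this $l$ times. The $l$-fold commutator is a differential operator of order at most $d+l$, and \eqref{band} follows.

The blocks of $[A,\omega]$ are $(\omega_{\nu'}-\omega_\nu)\Pi_\nu A\Pi_{\nu'}$, and similarly for $\chi$. We divide them into groups and apply Schur's test to each group.

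Suppose first $|\nu-\nu'|>1/\lambda$, and note that $1/\lambda\ge N^{1/4}$ for large $N$. A nonzero block of either commutator has $\min(\nu,\nu')\le2N$. Therefore $N,\jap\nu,\jap{\nu'}\lesssim|\nu-\nu'|^4$, and \eqref{band} with large $l$ gives
\[
\jap\nu^{m_0}\jap{\nu'}^{m_0}\norm{\Pi_\nu A\Pi_{\nu'}}\lesssim N^{-10}|\nu-\nu'|^{-2}.
\]
These blocks contribute only to the terms with $N^{-10}$.

Now let $|\nu-\nu'|\le1/\lambda$. If $\omega_\nu$ and $\omega_{\nu'}$ are both nonzero, then $|\omega_\nu-\omega_{\nu'}|\le2\lambda|\nu-\nu'|\omega_{\nu'}$. By \eqref{band}, these blocks contribute $C\lambda N^d\norm{\omega x}$. If exactly one of the two is nonzero, it is at most $e^{1-\lambda L}=eN^{-m_0-12}$, and $\nu'\le2N$. These blocks contribute $CN^{-10}\norm x_-$.

Finally, $|\chi_\nu-\chi_{\nu'}|\le\lambda|\nu-\nu'|$. If $|\nu-\nu'|\le1/\lambda$ and $\chi_\nu\ne\chi_{\nu'}$, then both indices are within $2/\lambda$ of $N$, so $\omega_\nu,\omega_{\nu'}\ge e^{-2}$. These blocks contribute $C\lambda N^d\norm{\omega\tilde x}\norm{\omega x}$. \qed

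\end{document}
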